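\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Artin's conjecture in degree at most three when $p=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Artin's conjecture for systems of quadratic and cubic forms fails at an odd prime, by constructing twenty quadratic forms and one cubic form in $90$ variables with no nontrivial common zero over $\Q_3$. The same method improves the lower bound for systems of cubic forms over $\Q_2$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$, and consider forms of degrees $d_1,\ldots,d_k$ in $n$ variables over $\Q_p$. A conjecture of Artin (see the preface of \cite{Art65}) asserts that they have a nontrivial common zero as soon as $n>d_1^2+\cdots+d_k^2$. The analogous statement over $\mathbb{F}_p((t))$ is true \cite{Lan52}, and Ax and Kochen \cite{AK65} deduced the conjecture for all $p$ that are large in terms of $d_1,\ldots,d_k$. We are concerned with the lowest degrees. Let $v_p(r,s)$ be the largest $n$ for which some system of $r$ cubic and $s$ quadratic forms in $n$ variables over $\Q_p$ has only the trivial zero. This number is finite by \cite{Bra45}, and the conjecture says that
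\[
v_p(r,s)=9r+4s.
\]

This equality holds for every $p$ when $(r,s)=(0,1)$ by Hasse's theorem, when $(r,s)=(1,0)$ by \cite{Dem50, Lew52}, and when $(r,s)=(0,2)$ by \cite{Dem56}. It holds for $r=0$ and $p\geq (2s)^s$ by \cite{HB10}, and for $(r,s)=(1,1)$ and $p>293$ by \cite{Zah11}. In the other direction, Terjanian \cite{Ter66} found a quartic counterexample over $\Q_2$, and counterexamples of higher degree exist at every prime (see \cite{Bro66, AK81, LM83, Woo15}). The work closest to ours is a recent example of Li, described by Dietmann and Wooley in \cite[\S 6.2]{DW26}. It consists of three cubic forms in $28$ variables over $\Q_2$, and it gives $v_2(r,0)\geq 9r+\lfloor r/3\rfloor$.

As far as we know, every counterexample found so far at an odd prime contains a form of degree at least four. The classical constructions need forms whose values are confined to a few classes modulo $p^2$, such as $x^{p(p-1)}$. For $p=2$ a square will do, but for $p=3$ this is already a sextic. Lemma \ref{main} below gets around the difficulty by building a cubic form whose value modulo $9$ is controlled on the zero set of a few quadratic congruences. Our main theorem is the following.

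\begin{thm}[Theorem \ref{three} and Corollary \ref{threecor}]\label{intro3}
There are twenty quadratic forms and one cubic form in $90$ variables, with integer coefficients, that have no nontrivial common zero over $\Q_3$. More generally,
\[
v_3(r,s)\geq 9r+4s+\min\{r,\lfloor s/20\rfloor\}.
\]
In particular, Artin's conjecture fails over $\Q_3$ whenever $r\geq 1$ and $s\geq 20$.
\end{thm}

When $p=2$ the auxiliary congruences can be taken to be cubic. This leads to a bound that is larger than $9r+\lfloor r/3\rfloor$ for every $r\geq 5$.

\begin{thm}[Theorem \ref{two}]\label{intro2}
For every $r\geq 1$ we have $v_2(r,0)\geq 9r+3\lfloor (r-1)/4\rfloor$.
\end{thm}

Section 2 contains the main lemma. Section 3 collects the standard forms without zeros that we use. Theorems \ref{intro3} and \ref{intro2} are proved in Sections 4 and 5 respectively, and Section 6 gives a smooth example over $\Q$.

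The plan of working modulo $p^2$ and then stacking forms at different powers of $p$ is Terjanian's. A distinguished variable $u$, and the cubic form $ab(u+a+b)$ of which we use a variant in Section 5, already occur in Li's example.

Our example over $\Q_3$ mixes the two degrees. We do not decide whether the conjecture can fail at an odd prime for quadratic forms alone, or for cubic forms alone.

\subsection{Notations}
All forms in Sections 2--5 have integer coefficients, and their variables take values in $\Z_p$. Bold letters denote tuples of variables. We write $p\mid\mathbf{x}$ when $p$ divides every coordinate of $\mathbf{x}$. A system of forms is \emph{anisotropic} over a field if its only zero over that field is the trivial one. A system is anisotropic over $\Q_p$ if each of its zeros with coordinates in $\Z_p$ is divisible by $p$.

We put
\[
N(a,b)=a^2+b^2\ \text{ if } p=3,\qquad N(a,b)=a^2+ab+b^2\ \text{ if } p=2.
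\]
In both cases $N$ is anisotropic over $\mathbb{F}_p$. Thus $p\mid N(\mathbf{a})$ implies $p\mid\mathbf{a}$, and hence $p^2\mid N(\mathbf{a})$.

\section{The main lemma}
Throughout this section $p=3$. The lemma says that a cube can be switched on or off modulo $9$ according to whether another variable is a unit.

\begin{lemma}\label{main}
There are quadratic forms $q_1,\ldots,q_5$ and a cubic form $T$ in twelve variables $(u,\ell,\mathbf{v})$, where $\mathbf{v}$ has ten coordinates, with the following property. Suppose that $q_1\equiv\cdots\equiv q_5\equiv 0\pmod 3$.
\begin{enumerate}
\item If $3\mid u$, then $3\mid\mathbf{v}$ and $T\equiv 0\pmod 9$.
\item If $3\nmid u$, then $T\equiv \ell^3\pmod 9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mathbf{v}=(s_1,s_2,\mathbf{a}_1,\mathbf{a}_2,\mathbf{b}_1,\mathbf{b}_2)$, where each $\mathbf{a}_i$ and each $\mathbf{b}_i$ is a pair of variables. The five quadratic forms are
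\begin{equation}\label{first}
s_1^2+s_2^2-u\ell
\end{equation}
and
\begin{equation}\label{second}
N(\mathbf{a}_i)+s_i(s_i+u),\qquad N(\mathbf{b}_i)+s_i(s_i-u)\qquad (i=1,2).
\end{equation}
Put
\[
\Phi_i=us_i^2+(s_i-u)N(\mathbf{a}_i)-(s_i+u)N(\mathbf{b}_i),\qquad
T=\Phi_1+\Phi_2+3u\ell(\ell-u).
\]

If $3\mid u$, then \eqref{first} gives $3\mid(s_1,s_2)$, and then \eqref{second} gives $3\mid\mathbf{a}_i$ and $3\mid\mathbf{b}_i$. Hence $27\mid\Phi_i$ and $9\mid T$. This proves (1).

Now let $u$ be a unit. All the forms are homogeneous, so we may divide every variable by $u$ and assume that $u=1$. We claim that
\begin{equation}\label{bit}
\Phi_i\equiv
\begin{cases}
0\pmod 9 & \text{if } 3\mid s_i,\\
1\pmod 9 & \text{if } 3\nmid s_i.
\end{cases}
\end{equation}
If $3\mid s_i$, then \eqref{second} shows that $N(\mathbf{a}_i)$ and $N(\mathbf{b}_i)$ are divisible by $3$, hence by $9$. So $9\mid\Phi_i$. If $s_i=1+3k$, then \eqref{second} gives $N(\mathbf{a}_i)\equiv 1\pmod 3$ and $3\mid N(\mathbf{b}_i)$. Hence $9\mid N(\mathbf{b}_i)$ and
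\[
\Phi_i\equiv (1+6k)+3k\equiv 1\pmod 9.
\]
If $s_i=-1+3k$, then in the same way $9\mid N(\mathbf{a}_i)$ and $N(\mathbf{b}_i)\equiv 1\pmod 3$, so that
\[
\Phi_i\equiv (1-6k)-3k\equiv 1\pmod 9.
\]
This proves \eqref{bit}.

Let $m\in\{0,1,2\}$ be the number of units among $s_1,s_2$. By \eqref{first} we have $\ell\equiv m\pmod 3$, and therefore $\ell^3\equiv m^3\pmod 9$. By \eqref{bit},
\[
T\equiv m+3m(m-1)=m^3-m(m-1)(m-2)=m^3\pmod 9.
\]
This proves (2).
\end{proof}

The lemma introduces two variables for each quadratic congruence modulo $3$. This is the same ratio as for the form $N$, so using the lemma loses nothing against Artin's bound.

\section{Anisotropic forms}
Here $p$ is $2$ or $3$. We fix a ternary cubic form for each of these primes, and recall the usual lower bounds.

\begin{defn}
For $p=3$, let
\[
\Psi(x,y,z)=x^3-x^2z+xz^2+2xy^2+y^3-yz^2+z^3.
\]
For $p=2$, let
\[
\Psi(x,y,z)=x^3+y^3+z^3+x^2y+y^2z+z^2x+xyz.
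\]
\end{defn}

\begin{lemma}\label{psi}
The form $\Psi$ is anisotropic over $\mathbb{F}_p$.
\end{lemma}
\begin{proof}
For $p=2$ this follows from the congruence
\begin{equation}\label{or}
\Psi(x,y,z)\equiv 1+(1+x)(1+y)(1+z)\pmod 2,
\end{equation}
valid for all $x,y,z\in\Z_2$. For $p=3$ it is enough to consider $z=0$ and $z=1$. As a function on $\mathbb{F}_3^2$ we have $\Psi(x,y,0)=x(1-y^2)+y$. This equals $x$ if $y=0$ and equals $y$ otherwise. We also have $\Psi(x,y,1)=1-x-x^2-xy^2$. For $x=0,1,-1$ this equals $1$, $-1-y^2$, $1+y^2$ respectively, and none of these vanishes on $\mathbb{F}_3$.
\end{proof}

The examples in the next lemma go back to Mordell \cite{Mor37}.

\begin{lemma}\label{sum}
We have $v_p(0,1)\geq 4$, $v_p(1,0)\geq 9$, and
\[
v_p(r+r',s+s')\geq v_p(r,s)+v_p(r',s').
\]
\end{lemma}
\begin{proof}
The forms $N(\mathbf{a})+pN(\mathbf{a}')$ and $\Psi(\mathbf{t})+p\Psi(\mathbf{t}')+p^2\Psi(\mathbf{t}'')$ are anisotropic over $\Q_p$, because their nonzero summands have distinct valuations. For the last inequality, take the union of two anisotropic systems in disjoint sets of variables.
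\end{proof}

\section{Quadratic and cubic forms when \texorpdfstring{$p=3$}{p=3}}
We return to $p=3$. Consider the linear forms
\[
\ell_1=x-z,\qquad \ell_2=z,\qquad \ell_3=x+y,\qquad \ell_4=x-y.
\]
The sum of their cubes is $3x^3-3x^2z+3xz^2+6xy^2$, so
\begin{equation}\label{cubes}
3\Psi(0,y,z)+\ell_1^3+\ell_2^3+\ell_3^3+\ell_4^3=3\Psi(x,y,z).
\end{equation}
We apply Lemma \ref{main} to each of the four cubes.

\begin{prop}\label{block3}
There are quadratic forms $Q_1,\ldots,Q_{20}$ and a cubic form $D$ in $44$ variables $\mathbf{X}$ with the following property. If $Q_j(\mathbf{X})\equiv 0\pmod 3$ for all $j$, then $3\mid D(\mathbf{X})$. If in addition $9\mid D(\mathbf{X})$, then $3\mid\mathbf{X}$.
\end{prop}
\begin{proof}
Let $\mathbf{X}=(u,x,y,z,\mathbf{v}_1,\ldots,\mathbf{v}_4)$, where each $\mathbf{v}_i$ has ten coordinates. Let $Q_1,\ldots,Q_{20}$ be the forms $q_k(u,\ell_i,\mathbf{v}_i)$ for $1\leq k\leq 5$ and $1\leq i\leq 4$, and put
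\[
D=3\Psi(u,y,z)+\sum_{i=1}^4\bigl(\ell_i^3-T(u,\ell_i,\mathbf{v}_i)\bigr).
\]
Assume that $3$ divides every $Q_j(\mathbf{X})$.

If $3\nmid u$, then Lemma \ref{main}(2) gives $D\equiv 3\Psi(u,y,z)\pmod 9$. By Lemma \ref{psi}, $D$ is divisible by $3$ and not by $9$.

If $3\mid u$, then Lemma \ref{main}(1) shows that $3\mid\mathbf{v}_i$ for all $i$. Together with \eqref{cubes} it also gives
\[
D\equiv 3\Psi(0,y,z)+\sum_{i=1}^4\ell_i^3=3\Psi(x,y,z)\pmod 9.
\]
So $3\mid D$, and by Lemma \ref{psi} we have $9\mid D$ only if $3\mid(x,y,z)$.
\end{proof}

Now take further variables $\mathbf{c}_1,\ldots,\mathbf{c}_{20}$, each a pair, and $\mathbf{t},\mathbf{t}'$, each a triple. Together with $\mathbf{X}$ there are $44+40+6=90$ variables, while $20\cdot 2^2+3^2=89$.

\begin{thm}\label{three}
If the twenty quadratic forms
\[
Q_j(\mathbf{X})+3N(\mathbf{c}_j)\qquad (1\leq j\leq 20)
\]
and the cubic form
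\[
D(\mathbf{X})+\Psi(\mathbf{t})+9\Psi(\mathbf{t}')
\]
all vanish modulo $27$ at a point of $\Z_3^{90}$, then that point is divisible by $3$. In particular, the system is anisotropic over $\Q_3$.
\end{thm}
\begin{proof}
The quadratic congruences give $3\mid Q_j(\mathbf{X})$ for all $j$, so $3\mid D(\mathbf{X})$ by Proposition \ref{block3}. The cubic congruence then gives $3\mid\Psi(\mathbf{t})$. Hence $3\mid\mathbf{t}$ and $27\mid\Psi(\mathbf{t})$. Reading the cubic congruence modulo $9$, we get $9\mid D(\mathbf{X})$, and Proposition \ref{block3} shows that $3\mid\mathbf{X}$.

It follows that $9\mid Q_j(\mathbf{X})$ and $27\mid D(\mathbf{X})$. The congruences now give $3\mid N(\mathbf{c}_j)$ for all $j$ and $3\mid\Psi(\mathbf{t}')$. So $3\mid\mathbf{c}_j$ and $3\mid\mathbf{t}'$.
\end{proof}

\begin{cor}\label{threecor}
We have $v_3(r,s)\geq 9r+4s+\min\{r,\lfloor s/20\rfloor\}$.
\end{cor}
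\begin{proof}
Let $m=\min\{r,\lfloor s/20\rfloor\}$. By Theorem \ref{three} and Lemma \ref{sum},
\[
v_3(r,s)\geq 90m+9(r-m)+4(s-20m)=9r+4s+m.\qedhere
\]
\end{proof}

\section{Cubic forms when \texorpdfstring{$p=2$}{p=2}}
In this section $p=2$. We begin with the counterpart of Proposition \ref{block3}.

\begin{prop}\label{block2}
There are cubic forms $A_1,A_2,A_3,E$ in $13$ variables $\mathbf{X}$ with the following property. If $A_1(\mathbf{X})$, $A_2(\mathbf{X})$ and $A_3(\mathbf{X})$ are even, then $2\mid E(\mathbf{X})$. If in addition $4\mid E(\mathbf{X})$, then $2\mid\mathbf{X}$.
\end{prop}
\begin{proof}
Let $\mathbf{X}=(u,\mathbf{w},\mathbf{y},\mathbf{a},\mathbf{b},c_1,c_2)$, where $\mathbf{w},\mathbf{y}$ are triples and $\mathbf{a},\mathbf{b}$ are pairs. Put
\[
g_1=N(\mathbf{a})+y_3w_3,\qquad g_2=N(y_1,y_2)+N(\mathbf{a})+N(\mathbf{b}).
\]
Let $g_i^{\sharp}$ be a cubic form obtained from $g_i$ by squaring one of the two linear factors in each monomial. Its values have the same parity as those of $g_i$. Define
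\[
A_i=c_i^3+c_ig_i+g_i^{\sharp}\quad (i=1,2),\qquad A_3=\Psi(\mathbf{y})+uw_1w_2.
\]
For $i=1,2$, the value of $A_i$ is even exactly when both $c_i$ and $g_i$ are even. Finally, put
\begin{align*}
\phi(s,t)&=uN(s,t)-st(s+t),\\
H&=\Psi(\mathbf{w})+w_3\bigl(N(y_1,y_2)+uy_3\bigr)+u\Bigl(u^2+\sum_{1\leq i\leq j\leq 3}w_iw_j\Bigr),\\
E&=\phi(y_1,y_2)+\phi(\mathbf{a})-\phi(\mathbf{b})+2H.
\end{align*}
Assume that $A_1,A_2,A_3$ are even. Then $c_1,c_2,g_1,g_2$ are even.

Suppose that $u$ is even. From $A_3$, $g_1$ and $g_2$, in this order, we see that $2$ divides $\mathbf{y}$, $\mathbf{a}$ and $\mathbf{b}$. Hence $E\equiv 2\Psi(\mathbf{w})\pmod 4$, and both assertions follow from Lemma \ref{psi}.

Suppose that $u$ is odd. It suffices to show that $E\equiv 2\pmod 4$, and by homogeneity we may assume that $u=1$. Since $4$ divides $(s^2-s)(t^2-t)$, we have
\[
\phi(s,t)\equiv s^2+t^2-s^2t^2\pmod 4.
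\]
So $\phi(s,t)$ is $0$ modulo $4$ if $N(s,t)$ is even, and is $1$ modulo $4$ otherwise. Let $\alpha,\beta,\gamma\in\{0,1\}$ be the parities of $N(y_1,y_2)$, $N(\mathbf{a})$, $N(\mathbf{b})$. As $g_2$ is even, $\gamma=\alpha+\beta-2\alpha\beta$. Therefore
\[
E\equiv 2(\alpha\beta+H)\pmod 4.
\]
As $g_1$ and $A_3$ are even, we have $\beta\equiv y_3w_3$ and $w_1w_2\equiv\Psi(\mathbf{y})\equiv\alpha+y_3+\alpha y_3$ modulo $2$. Thus
\[
\alpha\beta\equiv w_1w_2w_3+w_3(\alpha+y_3)\pmod 2.
\]
On the other hand, \eqref{or} gives
\[
H\equiv 1+w_1w_2w_3+w_3(\alpha+y_3)\pmod 2.
\]
Hence $\alpha\beta+H$ is odd, as required.
\end{proof}

Next we link several copies of this system.

\begin{prop}\label{chain}
Let $m\geq 1$. There are cubic forms $F_1,\ldots,F_m$ and $G_1,\ldots,G_{2m+1}$ in $13m+3$ variables $\mathbf{Y}$ such that the congruences
\[
F_i(\mathbf{Y})\equiv 0\pmod 4,\qquad G_j(\mathbf{Y})\equiv 0\pmod 2
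\]
for all $i$ and $j$ imply $2\mid\mathbf{Y}$.
\end{prop}
\begin{proof}
Let $\mathbf{Y}=(\mathbf{X}_1,\ldots,\mathbf{X}_m,\mathbf{t})$, where each $\mathbf{X}_i$ has $13$ coordinates and $\mathbf{t}$ is a triple. For the $G_j$ take $A_3(\mathbf{X}_1)$ together with $A_1(\mathbf{X}_i)$ and $A_2(\mathbf{X}_i)$ for $1\leq i\leq m$. Put
\[
F_i=E(\mathbf{X}_i)+A_3(\mathbf{X}_{i+1})\quad (i<m),\qquad F_m=E(\mathbf{X}_m)+\Psi(\mathbf{t}).
\]
Assume that the congruences hold. If $A_3(\mathbf{X}_i)$ is even, then so is $E(\mathbf{X}_i)$ by Proposition \ref{block2}, and hence so is the other summand of $F_i$. By induction on $i$, all the $A_3(\mathbf{X}_i)$ are even, and so is $\Psi(\mathbf{t})$. Thus $2\mid\mathbf{t}$.

Now $F_m$ gives $4\mid E(\mathbf{X}_m)$, so $2\mid\mathbf{X}_m$ by Proposition \ref{block2}. If $2\mid\mathbf{X}_{i+1}$, then $F_i$ gives $4\mid E(\mathbf{X}_i)$, and so $2\mid\mathbf{X}_i$. Descending induction finishes the proof.
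\end{proof}

\begin{thm}\label{two}
For every $r\geq 1$ we have $v_2(r,0)\geq 9r+3\lfloor (r-1)/4\rfloor$.
\end{thm}
\begin{proof}
By Lemma \ref{sum} it is enough to treat $r=4m+1$ with $m\geq 1$. Take three disjoint sets $\mathbf{Y}_1,\mathbf{Y}_2,\mathbf{Y}_3$ of $13m+3$ variables. This makes $39m+9=9r+3m$ variables in all. Consider the $r$ cubic forms
\begin{align}
&F_i(\mathbf{Y}_1)+4G_i(\mathbf{Y}_2) && (1\leq i\leq m),\label{f1}\\
&F_i(\mathbf{Y}_2)+4G_i(\mathbf{Y}_3) && (1\leq i\leq m),\label{f2}\\
&G_i(\mathbf{Y}_1)+2F_i(\mathbf{Y}_3) && (1\leq i\leq m),\label{f3}\\
&G_j(\mathbf{Y}_1)+2G_j(\mathbf{Y}_2)+4G_j(\mathbf{Y}_3) && (m<j\leq 2m+1),\label{f4}
\end{align}
and a common zero with coordinates in $\Z_2$. We apply Proposition \ref{chain} three times.

Reading \eqref{f1} modulo $4$, and \eqref{f3} and \eqref{f4} modulo $2$, we get $2\mid\mathbf{Y}_1$. All terms in $\mathbf{Y}_1$ are then divisible by $8$. Reading \eqref{f1} modulo $8$, and \eqref{f2} and \eqref{f4} modulo $4$, we get $2\mid\mathbf{Y}_2$. Finally, reading \eqref{f2}, \eqref{f3} and \eqref{f4} modulo $8$, we get $2\mid\mathbf{Y}_3$. So the system is anisotropic over $\Q_2$.
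\end{proof}

\section{Global results}
The failure of the conjecture over $\Q_3$ cannot be repaired by a smoothness hypothesis.

\begin{thm}
There is a smooth complete intersection $V\subset\mathbb{P}^{89}_{\Q}$ of twenty quadrics and one cubic such that $V(\mathbb{R})\neq\varnothing$ and $V(\Q_3)=\varnothing$.
\end{thm}
\begin{proof}
Let $\mathbb{A}$ be the affine space of systems of twenty quadratic forms and one cubic form in $90$ variables. The systems with coefficients in $\Z_3$ that are congruent modulo $27$ to the system of Theorem \ref{three} form a nonempty open subset of $\mathbb{A}(\Q_3)$. By that theorem, all of them are anisotropic over $\Q_3$. The systems that define a smooth complete intersection with a real point form an open subset of $\mathbb{A}(\mathbb{R})$. It is nonempty, by Bertini's theorem applied to the forms vanishing at a fixed real point. By weak approximation, some element of $\mathbb{A}(\Q)$ lies in both open sets.
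\end{proof}

\begin{remark}
By \cite{Lan52}, Theorem \ref{three} has no analogue over $\mathbb{F}_3((t))$. The difference can be seen in \eqref{cubes}. In characteristic $3$ the sum $\ell_1^3+\cdots+\ell_4^3$ is zero, while modulo $9$ it is three times a nonzero cubic form. When $3\mid u$, this cubic form is the part of $\Psi(x,y,z)$ that involves $x$. When $u$ is a unit, Lemma \ref{main} removes it, and $u$ takes the place of $x$. In this way a single ternary form accounts for the four variables $u,x,y,z$.
\end{remark}

\end{document}
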